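\documentclass[a4paper]{article}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Which theta functions occur in determinantal point processes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all discrete Gaussian laws, or equivalently all Riemann theta functions, that describe limits of counting statistics of determinantal point processes with a real symmetric kernel. With no assumption on the underlying space and no integrability of the kernel, they are exactly the products of the hyperelliptic theta functions attached to unions of intervals. For complex and quaternionic kernels, we show that Jacobians and Prym varieties, respectively, form an irreducible component of the Zariski closure of the locus that occurs.
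\end{abstract}

\section{Introduction and statement of results}
Riemann theta functions appear when a determinantal point process is forced to avoid several large intervals. This was discovered for the sine process by Widom \cite{Widom} and by Deift, Its and Zhou \cite{DIZ}; see also \cite{FK}, and \cite{BCLBessel,KM} for the Bessel and Airy processes. Blackstone, Charlier and Lenells \cite{BCL} conjectured that, for generic endpoints, the probability that the Airy process avoids $g$ intervals in the bulk, dilated by $r$, is
\begin{equation}\label{BCL}
\exp\Big(cr^3-\frac{3g}{8}\log r+\log\theta(\vec\nu)+C+o(1)\Big),\qquad r\to+\infty,
\end{equation}
and they proved this for $g=1$. Here $\theta$ belongs to a hyperelliptic surface of genus $g$ with real branch points.

\medskip

The theta function has a probabilistic meaning. The gaps separate the points into $g+1$ groups, and Poisson summation turns $\theta(\vec\nu)$ into a sum of Gaussian weights over the possible numbers of points in these groups. Such \emph{discrete Gaussian} fluctuations are well understood for multi-cut matrix models \cite{BDE,BG,Shcherbina}, and they also occur in the plane \cite{ACC}.

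\medskip

In all these works the theta function is computed from an explicit model. A determinantal process in general has no Riemann--Hilbert problem and no spectral curve, and a theta function in general does not come from a Riemann surface. It is therefore natural to ask whether the surface in \eqref{BCL} reflects the special form of the Airy kernel, and which other theta functions a determinantal process can produce. We show that the real symmetry of the kernel alone forces the theta function to be built from unions of intervals.

\subsection*{Discrete Gaussian limits}
Let $\beta\in\{1,2,4\}$, and put $\kappa=1$ if $\beta=1,2$ and $\kappa=2$ if $\beta=4$. We say that a point process on a measure space $\mathcal X$ has \emph{class $\beta$} if there is an operator $0\le K\le I$ on $L^2(\mathcal X;\C^\kappa)$ such that
\begin{equation}\label{class}
\mathbb E\prod_x\phi(x)=\det\big(I+(\phi-1)\chi_YK\chi_Y\big)^{1/\kappa}
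\end{equation}
whenever $\chi_YK\chi_Y$ is trace class and $\phi>0$ is bounded and equal to $1$ outside $Y$. We require that $K$ commute with complex conjugation if $\beta=1$, and with $(f_1,f_2)\mapsto(-\bar f_2,\bar f_1)$ if $\beta=4$. The three classes consist of the determinantal processes with real symmetric, Hermitian and quaternion Hermitian kernels. The label $\beta$ refers to the entries of the kernel and is not an inverse temperature: the sine, Airy and Bessel processes have class $1$.

Let $\Lambda=\{(n_0,\dots,n_g)\in\Z^{g+1}:\sum n_j=0\}$, which we identify with $\Z^g$ by dropping $n_0$. To a positive definite form $Q(n)=\frac12 n\cdot Gn$ on $\Lambda$ we associate
\begin{equation}\label{theta}
\vartheta(s)=\sum_{n\in\Z^g}e^{-Q(n)+n\cdot s}=\theta\Big(\frac{s}{2\pi i};\frac{iG}{2\pi}\Big),\qquad s\in\C^g .
\end{equation}
Consider a sequence of processes of class $\beta$, indexed by $r$ and defined on arbitrary spaces. For each $r$, let $N_r\in\Z^g$ be the vector of the numbers of points in $g$ disjoint sets on whose union the kernel is trace class. We write $Q\in\D_\beta$ if there are such a sequence, vectors $m_r\in\Z^g$ and a vector $a\in\R^g$ with
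\begin{equation}\label{limit}
\lim_{r\to\infty}\mathbb P(N_r-m_r=n)=\frac{e^{-Q(n)+n\cdot a}}{\vartheta(a)},\qquad n\in\Z^g.
\end{equation}
By Lemma \ref{lem:pencil} below, if one $a$ can be obtained then so can every $a$.

Given disjoint compact intervals or closed disks $\Sigma=(\Sigma_0,\dots,\Sigma_g)$, none of them a point, define
\begin{equation}\label{energy}
\En_\Sigma(n)=\min\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w),\qquad n\in\Lambda,
\end{equation}
where $\mu$ ranges over the signed measures of finite energy on $\bigcup\Sigma_j$ with $\mu(\Sigma_j)=n_j$. For $S\subset\{0,\dots,g\}$, let $\Lambda_S$ be the set of $n\in\Lambda$ supported in $S$. We call a form on $\Lambda_S$ an \emph{interval form} if it equals $\En_\Sigma$ for some disjoint real intervals $(\Sigma_j)_{j\in S}$, placed in any order. After a M\"obius transformation, the form behind \eqref{BCL} is of this kind.

\begin{theorem}\label{thm:main}
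A positive definite form $Q$ belongs to $\D_1$ if and only if there are sets $S_1,\dots,S_p\subset\{0,\dots,g\}$ such that
\[
\Lambda=\Lambda_{S_1}\oplus\dots\oplus\Lambda_{S_p},
\]
the sum is orthogonal for $Q$, and the restriction of $Q$ to each $\Lambda_{S_i}$ is an interval form.
\end{theorem}

\begin{remark}
The direct sum corresponds to a superposition of independent processes. Interval forms on $\Lambda$ depend on $2g-1$ parameters, and general forms on $g(g+1)/2$. So for $g\ge3$ almost no discrete Gaussian law can be approximated by processes of class $1$, however high the dimension of the underlying space.
\end{remark}

\begin{remark}
The theorem applies to large gap asymptotics as follows. Let $K$ be real symmetric, let $\mathcal I_r,Y_{r,1},\dots,Y_{r,g}$ be disjoint sets on whose union $K$ is trace class, and put
\[
F_r(s)=\det\Big(I-K\Big[\chi_{\mathcal I_r}+\sum_{j=1}^g(1-e^{s_j})\chi_{Y_{r,j}}\Big]\Big).
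\]
If the gap probability $F_r(0)$ is positive, then $F_r(s)/F_r(0)$ is the Laplace transform of the counts in the process conditioned to avoid $\mathcal I_r$, which again has class $1$. Suppose that $F_r(s)=c_re^{m_r\cdot s}\vartheta(s+a_r)(1+o(1))$ for real $s$ near $0$, with $c_r>0$, $m_r\in\Z^g$ and $a_r\in\R^g$. Reducing $a_r$ modulo $G\Z^g$ and passing to a subsequence gives \eqref{limit}. Hence $Q$ is as in Theorem \ref{thm:main}.
\end{remark}

\subsection*{The three symmetry classes}
The function $\vartheta$ defines a divisor $\Theta_Q$ on $X_Q=\C^g/(2\pi i\Z^g+G\Z^g)$, and $(X_Q,\Theta_Q)$ is a principally polarized abelian variety (ppav). Let $\Sing_k\Theta$ denote the set of points of multiplicity at least $k$ on a divisor $\Theta$. The main step towards Theorem \ref{thm:main} is the following result, which holds in all three classes.

\begin{theorem}\label{thm:BN}
Let $Q\in\D_\beta$, and let $(X,\Theta)$ be $(X_Q,\Theta_Q)$ or any of its factors as a ppav. Let $k\ge2$ and
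\[
c_\beta(k)=k+\frac{\beta k(k-1)}2 .
\]
If $\dim X\ge c_\beta(k)$, then $\Sing_k\Theta$ is nonempty and has dimension at least $\dim X-c_\beta(k)$.
\end{theorem}

For $k=2$ and $X=X_Q$ the three bounds are $g-3$, $g-4$ and $g-6$. These are the dimensions of the singular locus of the theta divisor for hyperelliptic Jacobians, general Jacobians and general Prym varieties. The next theorem accounts for the last two coincidences. Let $\iota(z)=-1/\bar z$.

\begin{theorem}\label{thm:planar}
Let $\Sigma_0,\dots,\Sigma_g$ be disjoint closed disks.
\begin{itemize}
\item[(a)] We have $\En_\Sigma\in\D_2$. If the centers are real, then $\En_\Sigma\in\D_1$. If the $2g+2$ sets $\Sigma_j,\iota\Sigma_j$ are disjoint disks in $\C$, then the form $n\mapsto\frac12\En_{(\Sigma,\iota\Sigma)}(n,n)$ belongs to $\D_4$.
\item[(b)] Let $\mathcal Z_\beta$ be the Zariski closure of $\{X_Q:Q\in\D_\beta\}$ in the moduli space of ppav of dimension $g$. For $g\ge4$, the closure of the locus of Jacobians is an irreducible component of $\mathcal Z_2$. For $g\ge7$, the closure of the locus of Prym varieties is an irreducible component of $\mathcal Z_4$.
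\end{itemize}
\end{theorem}

\begin{remark}
For $\beta=2,4$ we do not obtain a full classification, and we do not claim that $\mathcal Z_\beta$ is irreducible. For $\beta=1$, we pass from Theorem \ref{thm:BN} to a curve by means of Beauville's characterization of hyperelliptic Jacobians. He proved it in dimension at most $5$ \cite{Beauville}, and the general case was recently obtained in preprints of Huang and Jiang \cite{HJ} and of Meng and Popa \cite{MP}. These preprints are needed only for the ``only if'' part of Theorem \ref{thm:main} with $g\ge6$.
\end{remark}

\begin{remark}
For Jacobians and Prym varieties, the bounds of Theorem \ref{thm:BN} are existence theorems of Brill--Noether theory, which can be proved by computing classes of degeneracy loci \cite{ACGH,DP,HT}. Singularities are also a classical obstruction to determinantal representations of polynomials \cite{BeauvilleDet,NT}. Our proof is modeled on these arguments. The difficulty is that we are given no curve and no vector bundle on $X_Q$, only nonperiodic matrices of unbounded size whose determinants converge. We replace characteristic numbers by averages of characteristic forms over large balls, a device familiar from Roe's index theorem \cite{Roe}, and we need estimates that are uniform in the size of the matrices. Theorem \ref{thm:planar}(a) is a version of the classical relation between theta functions and Szeg\H o kernels \cite{Fay}, and we include a direct proof.
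\end{remark}

\paragraph{Outline of the paper.} In Section \ref{sec:pencils} we replace point processes by pencils of matrices. In Section \ref{sec:first} we attach two connections to a pencil and estimate their curvature. Section \ref{sec:global}, the core of the paper, shows that the pencils must come close to having a large kernel somewhere. A local analysis near such a point gives Theorem \ref{thm:BN} in Section \ref{sec:local}. Theorems \ref{thm:planar} and \ref{thm:main} are proved in Sections \ref{sec:planar} and \ref{sec:main}. The results from algebraic geometry that we use are stated in Appendix \ref{app}.

\section{Reduction to matrix pencils}\label{sec:pencils}
A \emph{pencil of class $\beta$} is a tuple of positive semidefinite matrices $A_0,\dots,A_g$ with positive definite sum. For $\beta=1$ and $\beta=4$ we require that they commute with an antiunitary map $J$, with $J^2=I$ and $J^2=-I$ respectively. We put
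\[
T(s)=\sum_{j=0}^ge^{s_j}A_j,\qquad f(s)=(\det T(s))^{1/\kappa},\qquad s\in\C^g,\quad s_0=0.
\]
Inner products are antilinear in the first variable. The bilinear form $\langle Jx,T(s)y\rangle$ is symmetric for $\beta=1$ and skew for $\beta=4$. In the latter case $f$ is a Pfaffian, so $f$ is always entire. We choose it positive on $\R^g$.

\begin{lemma}\label{lem:pencil}
We have $Q\in\D_\beta$ if and only if there are pencils of class $\beta$, numbers $c_r>0$ and vectors $m_r\in\Z^g$ such that
\begin{equation}\label{H}
c_re^{-m_r\cdot s}f_r(s)\to\vartheta(s)\qquad\text{locally uniformly in }\C^g.
\end{equation}
In this case \eqref{limit} can be achieved for every $a\in\R^g$.
\end{lemma}

\begin{proof}
Replacing $A_j$ by $e^{a_j}A_j$ translates $f$ by $a\in\R^g$, so real translations of $\vartheta$ are immaterial in \eqref{H}.

Assume \eqref{limit}. By \eqref{class}, each coordinate $N$ of $N_r$ is a sum of independent Bernoulli variables; for $\beta=4$ we use that the eigenvalues have even multiplicity. By the central limit theorem, tightness of $N_r-m_r$ forces the variances to be bounded, and then $\mathbb EN_r-m_r$ is bounded. Since $\mathbb Ee^{t(N-\mathbb EN)}\le\exp(e^{|t|}\operatorname{Var}N)$, all exponential moments of $N_r-m_r$ are bounded. Thus $\mathbb Ee^{s\cdot(N_r-m_r)}\to\vartheta(s+a)/\vartheta(a)$ locally uniformly.

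Fix $r$, let $Y_1,\dots,Y_g$ be the sets, with union $Y$, and let $K'$ be a finite rank spectral truncation of $\chi_YK\chi_Y$. On its range put $A_j=\sqrt{K'}\chi_{Y_j}\sqrt{K'}$ for $j\ge1$, and $A_0=I-K'$. This is a pencil of class $\beta$, and $f(s)\to\mathbb Ee^{s\cdot N_r}$ locally uniformly as the truncation is removed. A diagonal argument gives \eqref{H}.

Conversely, assume \eqref{H} and translate by $a$. After a congruence, $\sum A_j=I$. The column $V=(A_j^{1/2})_{j=0}^g$ is then an isometry, and $K=VV^*$ is a projection of class $\beta$ on a finite set divided into $g+1$ blocks. The right-hand side of \eqref{class} is $\det(V^*\phi V)^{1/\kappa}$. This polynomial is homogeneous and has degree at most one in each $\phi(x)$, so its coefficients are values at indicator functions and are nonnegative. It therefore defines a process. The counts in the last $g$ blocks have Laplace transform $f_r(s+a)/f_r(a)$, and \eqref{limit} follows.
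\end{proof}

We will often use the quasi-periodicity relation
\begin{equation}\label{qp}
\vartheta(s+2\pi il+Gm)=e^{Q(m)+m\cdot s}\vartheta(s),\qquad l,m\in\Z^g .
\end{equation}
It shows that $\log\vartheta(u)-\frac12u\cdot G^{-1}u$ is a smooth periodic function of $u\in\R^g$.

\section{Asymptotic analysis of the pencils: first steps}\label{sec:first}
In Sections \ref{sec:first}--\ref{sec:local} we assume \eqref{H}, and we usually omit the index $r$. Write $s=u+iv$, with $u_0=v_0=0$.

\subsection{Two connections}
Let $E$ be the trivial bundle over $\C^g$ on whose fibers the pencil acts, with the metric $\langle x,T(u)y\rangle$. Adjoints, singular values, the operator norm $\|\cdot\|$ and the Schatten norms $\|\cdot\|_1$, $\|\cdot\|_2$ refer to this metric. For $0\le j,k\le g$ define
\[
B_j=T(u)^{-1}e^{u_j}A_j,\qquad D_{jk}=\delta_{jk}B_j-B_jB_k,\qquad C=T(u)^{-1}T(s)=\sum_{j=0}^ge^{iv_j}B_j .
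\]
The $B_j$ are positive semidefinite with sum $I$, so $\|C\|\le1$ by the Cauchy--Schwarz inequality. Moreover $dB_j=\sum_kD_{kj}\,du_k$. The connections
\[
\nabla=d+\frac12\sum_jB_j\,ds_j,\qquad\nabla'=d+\frac12\sum_jB_j\,d\bar s_j
\]
are both unitary. A direct computation gives their curvatures and the covariant derivative of $C$:
\begin{gather}
\Omega=\frac14\sum_{j,k}D_{kj}\,d\bar s_k\wedge ds_j,\qquad
\Omega'=\frac14\sum_{j,k}D_{kj}\,ds_k\wedge d\bar s_j,\label{curv}\\
\nabla'\circ C-C\circ\nabla=\frac12\sum_{j,k}e^{iv_j}(D_{kj}+D_{jk})\,ds_k.\label{dC}
\end{gather}
If $\beta=1$ or $4$, then $J$ is antiunitary on $E$, it interchanges $\nabla$ and $\nabla'$, and $JCJ^{-1}=C^*$.

\subsection{Uniform bounds}
Formulas \eqref{curv} and \eqref{dC} involve only the $D_{jk}$. The next lemma bounds these independently of the size of the matrices.

\begin{lemma}\label{lem:bounds}
There is a constant $M$, depending only on $Q$, such that on any fixed compact subset of $\C^g$ and for all large $r$,
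\begin{gather}
|\tr B_j-\kappa(m_r+G^{-1}u)_j|\le M\quad(1\le j\le g),\qquad\|D_{jk}\|_2\le M\quad(0\le j,k\le g),\label{b1}\\
|\tr(ZD_{jk})|\le M\Big(\|Z\|+\sum_{l=0}^g\|[Z,B_l]\|_2\Big)\quad\text{for every endomorphism $Z$ and }0\le j,k\le g.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
For $j,k\ge1$ we have $\tr B_j=\kappa\,\partial_j\log f(u)$ and $\tr D_{jk}=\kappa\,\partial_j\partial_k\log f(u)$. So \eqref{H} and \eqref{qp} give the first bound, and they show that $\tr D_{jk}$ is bounded. The latter extends to the index $0$ because $\sum_jD_{jk}=\sum_kD_{jk}=0$. Next, $0\le D_{jj}\le I$, and for $j\ne k$,
\[
\|B_jB_k\|_2^2\le\tr(B_jB_k)\le\tr(B_j(I-B_j))=\tr D_{jj}.
\]
This proves \eqref{b1}, and also \eqref{b2} for $j=k$.

Let $j\ne k$, and let $P_j$ be the spectral projection of $B_j$ on $(\frac12,1]$. Then $\|B_j-P_j\|_1\le2\tr D_{jj}$. Hence $\|P_jP_k\|_2$ is bounded, and it suffices to estimate
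\[
|\tr(ZP_jP_k)|=|\tr(P_kZP_j\cdot P_jP_k)|\le\|P_kZP_j\|_2\,\|P_jP_k\|_2 .
\]
The identity $P_kZP_j=P_k[Z,P_j]+P_kP_jZ$ now gives \eqref{b2}.
\end{proof}

We also record a consequence of negative correlation. We regard $Q^*(u)=u\cdot G^{-1}u$ as a form on the dual space $\R^{g+1}/\R(1,\dots,1)$ of $\Lambda\otimes\R$.

\begin{lemma}\label{lem:laplace}
If $Q\in\D_\beta$, then $Q^*(u)=\sum_{0\le j<k\le g}c_{jk}(u_j-u_k)^2$ with all $c_{jk}\ge0$.
\end{lemma}

\begin{proof}
Let $u_0$ vary too. For $j\ne k$ we have $\partial_j\partial_k\log\det T(u)=-\tr(B_jB_k)\le0$. By \eqref{H}, the mixed second derivatives of $\log\vartheta(u_1-u_0,\dots,u_g-u_0)$ are nonpositive. Their averages over a period are the mixed second derivatives of $\frac12Q^*$.
\end{proof}

\section{Global analysis}\label{sec:global}
Fix $k\ge2$, and put $h=\kappa(k-1)$ and $c=c_\beta(k)$. Let $W\subset\C^g$ be a complex affine subspace of dimension $d\ge c$, and let $W_R\subset W$ be the closed ball of radius $R$ about a fixed point.

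\begin{proposition}\label{prop:global}
For every $\delta>0$ there is an $R$ such that, for all large $r$, the operator $C(s)$ has more than $h$ singular values smaller than $\delta$ at some point $s\in W_R$.
\end{proposition}

Suppose that, for some $R$ and arbitrarily large $r$,
\begin{equation}\label{contra}
C(s)\text{ has at most $h$ singular values smaller than $\delta$, for every }s\in W_R.
\end{equation}
We will show that $R$ is bounded. In this section all forms are restricted to $W_R$, and $r$ is so large that Lemma \ref{lem:bounds} applies there. The word \emph{bounded} means bounded pointwise by a constant independent of $R$ and $r$. For closed forms we write $\alpha\sim\alpha'$ if $\alpha-\alpha'=d\eta$ with $\eta$ bounded.

On $E\oplus E$ we consider
\[
\A_0=\nabla\oplus\nabla',\qquad\varepsilon=\begin{pmatrix}-I&0\\0&I\end{pmatrix},\qquad H=\begin{pmatrix}0&C^*\\C&0\end{pmatrix},
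\]
and, if $\beta\neq2$, the antiunitary map $\mathbb J(x,x')=(Jx',Jx)$. Both $\varepsilon$ and $\mathbb J$ are parallel for $\A_0$. The map $\varepsilon$ anticommutes with $H$ and $\mathbb J$, while $\mathbb J$ commutes with $H$. We denote by $\A Z$ the covariant derivative of an endomorphism $Z$. If $\A$ is a connection with curvature $F_\A$ for which $\varepsilon$ is parallel, we put
\[
p_m(\A)=\tr(\varepsilon F_\A^m),\qquad1\le m\le c.
\]
These forms are closed. Recall the transgression formula: if two connections with curvatures $F_0$ and $F_1$ differ by $b$, then
\begin{equation}\label{CS}
\tr F_1^m-\tr F_0^m=m\,d\int_0^1\tr(b\wedge F_t^{m-1})\,dt,\qquad F_t=(1-t)F_0+tF_1-t(1-t)\,b\wedge b.
\end{equation}
It also holds with $\varepsilon$ inserted in the traces when $\varepsilon$ is parallel for both connections.

\subsection{The characteristic forms of $\A_0$}
Let $\omega=\sum_{j,l}(G^{-1})_{jl}\,du_l\wedge dv_j$, a constant K\"ahler form on $\C^g$.

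\begin{lemma}\label{lem:A0}
We have $p_1(\A_0)\sim-i\kappa\omega$, and $p_m(\A_0)\sim0$ for $m\ge2$.
\end{lemma}

\begin{proof}
Apply \eqref{CS} to $b=\nabla'-\nabla=-i\sum B_j\,dv_j$. For $m=1$ the claim follows from the first bound in \eqref{b1}. Since $b\wedge b=\sum D_{jl}\,dv_j\wedge dv_l$, the coefficients of $F_t$ are bounded linear combinations of the $D_{jl}$. For $m\ge2$ the integrand in \eqref{CS} is therefore a combination of terms $\tr(ZD_{jl})$, where $Z$ is a product of a bounded number of the $B$'s. These terms are bounded by \eqref{b1} and \eqref{b2}.
\end{proof}

\subsection{Deformation of the connection}
We now change $\A_0$ so that only the small singular values of $C$ contribute to the $p_m$. Their number varies from point to point, so this is done in $h+1$ steps.

\begin{lemma}\label{lem:deform}
Assume \eqref{contra}. There is a connection $\A$, for which $\varepsilon$ is parallel, such that the forms $p_m(\A)$ are bounded and $p_m(\A)\sim p_m(\A_0)$. At every point,
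\begin{equation}\label{finite}
p_m(\A)=\tr\Phi_+^m-\tr\Phi_-^m,\qquad1\le m\le c,
\end{equation}
where $\Phi_\pm$ are square matrices of $2$-forms of size at most $h$. If $\beta\ne2$, we can take $\Phi_-=-\Phi_+^t$.
\end{lemma}

\begin{proof}
\emph{Cutoffs.} Choose disjoint open intervals $I_1,\dots,I_{h+1}\subset(0,\delta)$, and nondegenerate compact intervals $I_i''\subset\operatorname{int}I_i'$ and $I_i'\subset I_i$. Let $\varphi_i$ be smooth and odd, equal to $0$ between $0$ and $I_i''$, and equal to $1$ to the right of $I_i''$. Let $\chi_i:\R\to[0,1]$ be smooth and even, vanishing on $I_i'$, with $1-\chi_i$ compactly supported in $I_i\cup-I_i$. Put
\[
S_i=\varphi_i(H),\qquad\rho_i=\det\chi_i(H)\in[0,1].
\]
The eigenvalues of $H$ are the singular values of $C$ and their negatives. By \eqref{contra}, every point has a neighborhood on which some $\rho_i$ is identically $1$. Near the support of $\rho_i$, the spectrum of $S_i$ lies in $\{-1,0,1\}$. We denote its spectral projections by $\Pi_{i,-1},\Pi_{i,0},\Pi_{i,1}$.

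Let $P_\lambda$ be the spectral projections of $H$. For a smooth function $\psi$ and any connection,
\begin{equation}\label{DK}
P_\lambda(\A\psi(H))P_\mu=\frac{\psi(\lambda)-\psi(\mu)}{\lambda-\mu}\,P_\lambda(\A H)P_\mu,
\end{equation}
where the quotient is $\psi'(\lambda)$ if $\lambda=\mu$. The same formula holds with a commutator in place of $\A$. In particular, $\|\A_0S_i\|_2$ is bounded, by \eqref{dC} and \eqref{b1}. The form $d\rho_i$ is bounded because $\|\A_0H\|$ is bounded and $\chi_i'(H)$ has rank at most $2h$.

\emph{The connections.} For $i=1,\dots,h+1$ define
\[
\A_i=\A_{i-1}+\rho_ia_i,\qquad a_i=\sum_{e=-1}^1\Pi_{i,e}(\A_{i-1}\Pi_{i,e}),
\]
and let $\A=\A_{h+1}$. The connection $\A_{i-1}+a_i=\sum_e\Pi_{i,e}\circ\A_{i-1}\circ\Pi_{i,e}$ is unitary and makes $S_i$ parallel. So all the $\A_i$ are unitary. Conjugation by $\varepsilon$ or $\mathbb J$ permutes the $\Pi_{i,e}$, and hence these two maps stay parallel. Likewise, if $S_j$ is parallel for $\A_{i-1}$ on an open set, then it commutes with $a_i$ there and stays parallel. Consequently $\A S_i=0$ on any open set where $\rho_i=1$.

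On such a set $F_\A$ commutes with $S_i$. Since $S_i$ anticommutes with $\varepsilon$, we get $\tr(\varepsilon F_\A^mS_i^2)=0$. Only $\ker S_i$ contributes to $p_m(\A)$, and $\varepsilon$ splits it into two parallel subbundles of rank at most $h$. This gives \eqref{finite}. If $\beta\ne2$, then $\mathbb J$ interchanges the two subbundles. In orthonormal frames that correspond under $\mathbb J$, we have $\Phi_-=\overline{\Phi_+}=-\Phi_+^t$.

\emph{Estimates.} Put $b_i=\A_i-\A_0$. We show by induction that
\begin{equation}\label{induction}
\|b_i\|_2,\qquad\|F_{\A_i}\|_2\qquad\text{and}\qquad\tr(\varepsilon b_i)\qquad\text{are bounded.}
\end{equation}
For $i=0$ this follows from \eqref{curv} and \eqref{b1}. For the induction step, we work near the support of $\rho_i$ and drop the index $i$ from $S$, $\Pi_e$, $\varphi$, $\rho$ and $a$. Since $\A_{i-1}S=\A_0S+[b_{i-1},S]$ and the $\Pi_e$ are quadratic polynomials in $S$, the norms $\|\A_{i-1}\Pi_e\|_2$ and $\|a\|_2$ are bounded. The second bound follows from
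\[
F_{\A_i}=F_{\A_{i-1}}+d\rho\wedge a+\rho\sum_e\Big(\A_{i-1}\Pi_e\wedge\A_{i-1}\Pi_e+\Pi_e[F_{\A_{i-1}},\Pi_e]\Big)+\rho^2a\wedge a .
\]
For the third, we use the relations
\[
\varepsilon\Pi_e=\Pi_{-e}\varepsilon,\qquad\Pi_0(\A_{i-1}\Pi_0)\Pi_0=0,\qquad\Pi_{\pm1}(\A_{i-1}S)\Pi_{\mp1}=\pm2\Pi_{\pm1}(\A_{i-1}\Pi_{\pm1})\Pi_{\mp1}.
\]
They give
\[
\tr(\varepsilon a)=\tfrac12\tr(\varepsilon S\,\A_{i-1}S)=\tfrac12\tr(\varepsilon S\,\A_0S)-\tr(\varepsilon b_{i-1})+\tr(\varepsilon\Pi_0b_{i-1}).
\]
The last two terms are bounded, because $\Pi_0$ has rank at most $2h$. In the first term only the blocks with $\mu=-\lambda$ in \eqref{DK} contribute, so
\[
\tr(\varepsilon S\,\A_0S)=\tr(\varepsilon\psi(H)\,\A_0H),\qquad\psi(x)=\varphi(x)^2/x .
\]
The function $\psi$ is smooth, and $\|[C,B_l]\|_2$ is bounded by \eqref{b1}. The commutator version of \eqref{DK} shows that the blocks $Z$ of $\psi(H)$ have $\|Z\|$ and $\|[Z,B_l]\|_2$ bounded. By \eqref{dC} and \eqref{b2}, the trace is bounded. This proves \eqref{induction}.

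Now \eqref{CS} gives $p_m(\A)\sim p_m(\A_0)$, by the third bound in \eqref{induction} if $m=1$ and by the first two if $m\ge2$. Finally, $p_m(\A)$ is bounded by \eqref{finite} and \eqref{induction}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
We regard a Schur function $s_\lambda$ as a polynomial in the power sums $p_1,p_2,\dots$. It is homogeneous of degree $|\lambda|$ when $p_m$ has degree $m$, and its coefficient of $p_1^{|\lambda|}$ is positive \cite[I.7]{Macdonald}. We use two standard identities.

Let $\beta=2$, and let $p_m=\tr\Phi_+^m-\tr\Phi_-^m$ for matrices $\Phi_\pm$ of size at most $k-1$. Then
\[
\sum_{m\ge0}\gamma_mt^m:=\exp\sum_{m\ge1}\frac{p_mt^m}m=\frac{\det(I-t\Phi_-)}{\det(I-t\Phi_+)} .
\]
Multiplying by the denominator shows that the last column of $(\gamma_{k+j-i})_{i,j=1}^k$ is a combination of the others. By the Jacobi--Trudi formula, $s_\lambda=0$ for the $k\times k$ square $\lambda$. Here $|\lambda|=k^2=c$.

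Let $\beta=1$ or $4$, and let $\lambda=(h+1,h,\dots,1)$, so that $|\lambda|=(h+1)(h+2)/2=c$. All hook lengths of $\lambda$ are odd, and $s_\lambda$ involves only the odd power sums by the Murnaghan--Nakayama rule. It vanishes on $h$ variables because $\lambda$ has $h+1$ rows. If $\Phi_-=-\Phi_+^t$, then $p_m=2\tr\Phi_+^m$ for odd $m$, and hence $s_\lambda(p_1/2,p_3/2,\dots)=0$.

Both identities hold for matrices over any commutative $\C$-algebra, and in particular for matrices of $2$-forms. By \eqref{finite}, $p_1(\A)^c$ is therefore a fixed linear combination of products of the $p_m(\A)$, each containing a factor with $m\ge2$. All factors are closed and bounded, so Lemmas \ref{lem:A0} and \ref{lem:deform} give
\[
(-i\kappa\omega)^c\sim p_1(\A)^c\sim0 .
\]
Since $d\ge c$, it follows that $\omega^d$ has a bounded primitive on $W_R$. But $\omega^d$ is a constant volume form on $W$. Stokes' theorem gives $R^{2d}\le M'R^{2d-1}$ with $M'$ independent of $R$ and $r$. So if $R>M'$, then \eqref{contra} fails for all large $r$.\qed

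\section{Local analysis and proof of Theorem \ref{thm:BN}}\label{sec:local}
\begin{lemma}\label{lem:local}
Assume \eqref{H}. Let $s_r\to s_*$, and suppose that the $\kappa k$ smallest singular values of $C_r(s_r)$ tend to $0$. Then near $s_*$,
\[
\vartheta(s)^\kappa=U(s)\det M(s),
\]
where $U$ is holomorphic and zero-free, and $M$ is a holomorphic $q\times q$ matrix with $q\ge\kappa k$ and $M(s_*)=0$. If $\beta=1$, then $M$ is symmetric. If $\beta=4$, then $M$ is skew and $q$ is even.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}, the quantity $\tr(I-C^*C)=\sum_{j\ne l}(1-\cos(v_j-v_l))\tr(B_jB_l)$ is bounded. So $C_r(s_r)$ has a bounded number of singular values below $\frac12$. Along a subsequence, exactly $q\ge\kappa k$ of its singular values tend to $0$ and the others stay above a positive constant.

After a congruence we may assume that $T_r(\operatorname{Re}s_r)=I$, so that $T_r(s_r)=C_r(s_r)$. Then $T_r$ is bounded and Lipschitz in operator norm near $s_*$, uniformly in $r$. For $\beta=2$, write $T_r(s)$ as a matrix in orthonormal bases of right and left singular vectors of $T_r(s_r)$. For $\beta\ne2$, use an orthonormal basis of right singular vectors and its image under $J$. This image consists of left singular vectors, since $JC^*CJ^{-1}=CC^*$, and the resulting matrix is symmetric or skew for all $s$. Separate the $q$ small singular values from the others to write this matrix as
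\[
\begin{pmatrix}T_{00}&T_{01}\\T_{10}&T_{11}\end{pmatrix}.
\]
At $s_r$ the off-diagonal blocks vanish and $T_{00}\to0$. On a fixed ball about $s_*$, the block $T_{11}$ has a uniformly bounded inverse. The Schur complements $M_r=T_{00}-T_{01}T_{11}^{-1}T_{10}$ are thus uniformly bounded holomorphic matrices with the required symmetry. A subsequence converges to a matrix $M$ with $M(s_*)=0$. Moreover
\[
\big(c_re^{-m_r\cdot s}f_r(s)\big)^\kappa=U_r(s)\det M_r(s)
\]
with $U_r$ holomorphic and zero-free.

Take a point $s$ of the ball with $\vartheta(s)\ne0$. Since $\|C_r(s)\|\le1$, the least singular value of $C_r(s)$ is at least $|\det C_r(s)|$, which tends to $|\vartheta(s)/\vartheta(u)|^\kappa>0$. So $T_r(s)^{-1}$ is bounded, and so is its block $M_r(s)^{-1}$. Hence $\det M\not\equiv0$, and $q$ is even in the skew case. The functions $U_r$ now converge locally uniformly off the zero set of $\det M$, and therefore on the whole ball by the maximum principle. The limit is not identically zero, so it is zero-free by Hurwitz's theorem.
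\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Write $X_Q=X\times X'$ as a product of ppav, where $X'$ may be a point. Choose $x'\in X'$ outside its theta divisor, and let $W\subset\C^g$ be a connected component of the preimage of $X\times\{x'\}$. Then $W$ is an affine subspace, $X$ is its quotient by a sublattice $L$ of $2\pi i\Z^g+G\Z^g$, and the divisor of $\vartheta|_W$ is the pullback of $\Theta$.

Apply Proposition \ref{prop:global} with $\delta=1/n$. It gives a radius $R_n$ and, for every large $r$, a point of $W_{R_n}$ at which at least $\kappa k$ singular values are below $1/n$. For $\beta=4$ we use here that the singular values of a skew matrix of even size come in pairs. Move this point into a fixed compact subset of $W$ by subtracting an element $2\pi il+Gm$ of $L$, and replace $A_j$ by $e^{(Gm)_j}A_j$. This translates $T$ and $C$ accordingly. For each $n$ only finitely many elements of $L$ are needed. By \eqref{qp}, the translated pencils therefore still satisfy \eqref{H} if $r=r_n$ grows fast enough.

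Along a subsequence, Lemma \ref{lem:local} applies at a point $s_*\in W$. Among symmetric, general, or even-sized skew matrices, those of corank at least $\kappa k$ form an irreducible variety of codimension $k(k+1)/2$, $k^2$, or $k(2k-1)$, respectively \cite{ACGH,HT}. In each case this number is $c_\beta(k)$. The preimage of this variety under $M|_W$ contains $s_*$, so it has codimension at most $c_\beta(k)$ in $W$. On the preimage, $\det M|_W$ vanishes to order at least $\kappa k$, and so $\vartheta|_W$ vanishes to order at least $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:planar}}\label{sec:planar}
\subsection{Energy and periods}\label{sec:periods}
We first recall some classical potential theory. Let $Q=\En_\Sigma$ for disks or intervals, and let $\mathcal O$ be the complement of $\bigcup\Sigma_j$ in the Riemann sphere. For $m\in\Lambda$, the logarithmic potential of the minimizer $\mu_m$ in \eqref{energy} is harmonic in $\mathcal O$ and has a constant value $U_j(m)$ on $\Sigma_j$. Thus
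\begin{equation}\label{GU}
n\cdot Gm=2\sum_{j=0}^gn_jU_j(m),\qquad Q^*(u)=\frac1{4\pi}\int_{\mathcal O}|\nabla h_u|^2,
\end{equation}
where $h_u$ is harmonic in $\mathcal O$ with boundary value $u_j$ on $\Sigma_j$. In particular $Q$ is a conformal invariant of $\mathcal O$. The coefficient of $(u_j-u_k)^2$ in $Q^*$ is a positive multiple of the flux into $\Sigma_k$ of the harmonic measure of $\Sigma_j$. It is strictly positive by Hopf's lemma.

The function
\[
Z_m(z)=\exp\int\log(z-w)\,d\mu_m(w)
\]
is single-valued, holomorphic and zero-free in $\mathcal O$. It has modulus $e^{-U_j(m)}$ on $\partial\Sigma_j$ and winds $m_j$ times around $\Sigma_j$. By reflection, $d\log Z_m$ is a holomorphic differential on the double of $\mathcal O$. Its periods are $2\pi im_j$ on the boundary ovals, and $\pm(Gm)_j$ on the doubles of paths from $\Sigma_0$ to $\Sigma_j$. Hence $X_Q$ is the Jacobian of the double of $\mathcal O$, and the reflection of the double acts on it by $s\mapsto-\bar s$.

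\subsection{Proof of (a)}
Let $\Sigma_j$ have center $z_j$ and boundary $\Gamma_j$, oriented counterclockwise. Let $V$ be the Hardy space of functions holomorphic in $\mathcal O$ and vanishing at $\infty$. By Cauchy's formula, $V$ is the direct sum of the corresponding spaces $V_j$ for the exteriors of the single disks. The projection onto $V_j$ is
\[
(P_j\phi)(z)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{\phi(w)}{z-w}\,dw .
\]
Let $e_{j,l}$, $l\ge1$, be the positive multiple of $(z-z_j)^{-l}$ of norm one in $L^2(\Gamma_j,|dz|)$. We use the basis $(e_{j,l})$ to identify $V$ with $\ell^2$, and we let $A_j$ be its Gram matrix in $L^2(\Gamma_j,|dz|)$. On $\Gamma_j$, the $e_{j,l}$ are orthonormal and orthogonal to the other basis functions, and the latter are exponentially small in $l$. So $A_j-P_j$ is positive semidefinite and trace class.

Letting $s_0$ vary too, we define
\[
T(s)=\sum_{j=0}^ge^{s_j}A_j,\qquad f(s)=\det\Big(\Big(\sum_{j=0}^ge^{-s_j}P_j\Big)T(s)\Big).
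\]
The function $f$ is entire, $2\pi i$-periodic in each variable, invariant under adding a constant to all the $s_j$, and positive for real $s$. Truncating the basis at $l\le r$ gives pencils with $e^{-r\sum s_j}\det T_r(s)\to f(s)$ locally uniformly. It remains to identify $f$.

Multiplication by $Z=Z_m$ is bounded and invertible on $V$, and $Z^*A_jZ=e^{\lambda_j}A_j$ with $\lambda_j=-2U_j(m)$. For real $s$ we have $\partial_j\log f(s)=\tr(T(s)^{-1}e^{s_j}A_j-P_j)$. Therefore
\[
\partial_j\log f(s+\lambda)-\partial_j\log f(s)=\tr(Z^{-1}P_jZ-P_j).
\]
The operator on the right is integration over $\Gamma_j$ against the analytic kernel $\frac1{2\pi i}\frac{Z(w)/Z(z)-1}{z-w}$. Its trace is $-\frac1{2\pi i}\oint_{\Gamma_j}d\log Z=-m_j$. Thus
\begin{equation}\label{fqp}
f(s+\lambda)=\gamma_me^{-m\cdot s}f(s)\qquad\text{for some }\gamma_m>0 .
\end{equation}
Write $f(s)=\sum_{n\in\Lambda}b_ne^{-Q(n)+n\cdot s}$. By \eqref{GU} and \eqref{fqp}, $b_{n+m}=\gamma_m^{-1}e^{Q(m)}b_n$ for all $m,n\in\Lambda$. So $b_n=b_0e^{n\cdot a}$ with $a$ real, and $f(s)=b_0\vartheta(s+a)$. Lemma \ref{lem:pencil} gives $Q\in\D_2$. If the centers are real, then the Gram matrices are real and $Q\in\D_1$.

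For $\beta=4$, carry out the construction for the $2g+2$ disks. The map $(J\phi)(z)=z^{-1}\overline{\phi(\iota z)}$ preserves $V$, satisfies $J^2=-I$, and takes $L^2(\Gamma_j)$ isometrically onto $L^2(\iota\Gamma_j)$. Use the basis consisting of the $e_{j,l}$ and $Je_{j,l}$, and let $A_j$ be its Gram matrix on $\Gamma_j\cup\iota\Gamma_j$. The truncations are pencils of class $4$. Their normalized Pfaffians converge, by Montel's theorem, to an entire square root $f$ of the Fredholm determinant. If $\Sigma_j$ and $\iota\Sigma_j$ both carry the charge $m_j$, then the potential is invariant under $\iota$ and has the same value $U_j(m)$ on both disks. The trace computed above becomes $-2m_j$, so the square root $f$ satisfies \eqref{fqp}. We conclude as before, with $Q(m)=\sum_{j=0}^gm_jU_j(m)=\frac12\En_{(\Sigma,\iota\Sigma)}(m,m)$.

\subsection{Proof of (b)}
By Theorem \ref{thm:BN} with $k=2$, the set $\mathcal Z_\beta$ lies in the Andreotti--Mayer locus $\mathcal N_{g-\beta-2}$. By (A1), it suffices to show that $\mathcal Z_2$ contains all Jacobians and $\mathcal Z_4$ all Prym varieties.

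By Koebe's theorem, every bordered surface of genus zero with $g+1$ boundary curves is conformally a circle domain. The doubles of these surfaces fill the fixed locus of an antiholomorphic involution of the Teichm\"uller space of genus $g$. This locus is totally real of full dimension, so it lies in no proper analytic subset. Part (a) and Section \ref{sec:periods} give the claim for $\beta=2$.

For $\beta=4$, the double of $\mathcal O$ has genus $2g+1$. The composition $\jmath$ of $\iota$ with the reflection of the double is a holomorphic involution without fixed points. The differentials $d\log Z_m$ used above span the $\jmath$-odd differentials. For $1\le j\le g$, let $\alpha_j=\Gamma_j$, and let $\alpha_j'$ be the double of a path from $\Gamma_0$ to $\Gamma_j$. With suitable orientations, the cycles $\alpha_j-\jmath\alpha_j$ and $\alpha_j'-\jmath\alpha_j'$ form a symplectic basis of the odd homology for half the intersection form. The periods on them are $4\pi im_j$ and $\pm2(Gm)_j$. Hence $X_Q$ is the Prym variety of $\jmath$.

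The quotient by $\jmath$ is the complex double of $\mathcal O/\iota$, a projective plane with $g+1$ holes. Every conformal structure on this bordered surface occurs. Indeed, its orientation cover is a circle domain, and by the uniqueness in Koebe's theorem the covering involution is an anti-M\"obius involution without fixed points, which is conjugate to $\iota$. The density argument now applies in the Teichm\"uller space of genus $g+1$. Since the moduli space of connected unramified double covers is irreducible, $\mathcal Z_4$ contains all Prym varieties.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Sufficiency}
By Koebe's theorem, the complement of a system of real intervals is conformally a circle domain. By uniqueness, complex conjugation becomes a reflection preserving each disk, so we may take the centers to be real. Theorem \ref{thm:planar}(a) and conformal invariance show that interval forms belong to $\D_1$.

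Given $S_1,\dots,S_p$ as in the theorem, take approximating pencils for each $S_i$, with $A_j=0$ for $j\notin S_i$, and form their direct sum. The determinants multiply. So do the theta functions, because $\Lambda$ is the orthogonal direct sum of the $\Lambda_{S_i}$. Hence $Q\in\D_1$.

\subsection{Construction of the intervals}
Let $Q\in\D_1$, and write $X_Q=X_1\times\dots\times X_p$ with indecomposable factors of dimensions $g_i$. If $g_i\ge3$, the singular locus of the theta divisor of $X_i$ has dimension at least $g_i-3$ by Theorem \ref{thm:BN}, and at most $g_i-3$ by (A2). By (A3), $X_i$ is the Jacobian of a hyperelliptic curve. If $g_i=2$, the same holds by (A2).

The antiholomorphic involution $\sigma(s)=-\bar s$ preserves $\Theta_Q$, so it permutes the factors. It fixes every point of order two, and therefore preserves each factor. The $(-1)$-eigenlattice of $\sigma$ in the period lattice is $G\Z^g$. On it, the Hermitian form of the polarization is a universal multiple of $Gm\mapsto Q(m)$. Consequently $(\Lambda,Q)$ is an orthogonal sum $L_1\oplus\dots\oplus L_p$, where $L_i$ is the $(-1)$-eigenlattice of $X_i$.

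We claim that each $(L_i,Q)$ is isometric to the lattice of an interval form. For $g_i=1$ this holds because the energy of opposite unit charges on two intervals takes every positive value. Let $g_i\ge2$. By (A4), $\sigma$ is induced by an antiholomorphic involution of the hyperelliptic curve. This involution acts trivially on the points of order two of $X_i$, so it fixes every Weierstrass point. The involution it induces on the Riemann sphere thus fixes all $2g_i+2$ branch points. In a suitable coordinate it is complex conjugation, and the branch points are real.

The fixed set on the curve then lies over $g_i+1$ alternate arcs between the branch points. After a real M\"obius transformation these arcs are compact intervals, and the curve with its involution is the double of their complement. Section \ref{sec:periods} identifies $(L_i,Q)$ with the interval form of these intervals, which proves the claim.

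\subsection{Identification of the lattices}
It remains to show that these isometries are, up to sign, relabelings of coordinates. We use shortest vectors in classes modulo $2$, as in Conway and Sloane \cite{CS}. Let $\Lambda^*=\Z^{g+1}/\Z(1,\dots,1)$, and call the vectors $e_j-e_k\in\Lambda$, $j\ne k$, \emph{roots}. Let $\mathcal R_i\subset L_i$ be the image of the set of roots of the $i$th interval lattice, and let $\mathcal R=\bigcup\mathcal R_i$. By Lemma \ref{lem:laplace} and Section \ref{sec:periods},
\begin{equation}\label{two}
Q^*(u)=\sum_{j<k}c_{jk}(u_j-u_k)^2=\sum_{\alpha\in\mathcal R}c_\alpha(\alpha\cdot u)^2,\qquad c_{jk}\ge0,\quad c_\alpha>0 .
\end{equation}
The first expression shows that every $u\in\{0,1\}^{g+1}$ minimizes $Q^*$ in its class modulo $2\Lambda^*$. On the other hand, every class has a representative with $|\alpha\cdot u|\le1$ for all $\alpha\in\mathcal R$, obtained by choosing coordinates in $\{0,1\}$ in each of the dual interval lattices. By the second expression in \eqref{two}, every minimizer has this property.

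Hence $|\alpha\cdot u|\le1$ for all $\alpha\in\mathcal R$ and $u\in\{0,1\}^{g+1}$. Taking for $u$ the indicator of the positive coordinates of $\alpha$, we find that $\alpha$ is a root.

Let $\alpha_1,\dots,\alpha_{g_i}\in L_i$ be the images of the vectors $e_l-e_0$ of the $i$th interval lattice. They are roots, and so are their pairwise differences. Two distinct roots $e_j-e_k$ and $e_{j'}-e_{k'}$ differ by a root only if $j=j'$ or $k=k'$. It follows that all the $\alpha_l$ have the same positive coordinate, or all have the same negative coordinate. Thus $\alpha_l=\pm(e_{j_l}-e_{j_0})$ with a common sign. For $S_i=\{j_0,\dots,j_{g_i}\}$ we get $L_i=\Lambda_{S_i}$, and the restriction of the even form $Q$ to $\Lambda_{S_i}$ is an interval form. This completes the proof.\qed

\appendix
\section{Results on abelian varieties}\label{app}
Let $\mathcal N_l$ be the Zariski closed set of ppav of dimension $g$ whose theta divisor has a singular locus of dimension at least $l$.
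\begin{itemize}
\item[(A1)] For $g\ge4$, the closure of the locus of Jacobians is an irreducible component of $\mathcal N_{g-4}$ \cite{AM}. For $g\ge7$, the closure of the locus of Prym varieties of connected unramified double covers of curves of genus $g+1$ is an irreducible component of $\mathcal N_{g-6}$ \cite{Debarre}.
\item[(A2)] A ppav is the product of a unique collection of indecomposable principally polarized subvarieties, and an indecomposable ppav of dimension $2$ is the Jacobian of a curve of genus $2$ \cite{BL}. The theta divisor of an indecomposable ppav of dimension $g$ is normal, so its singular locus has dimension at most $g-3$ \cite{EL}.
\item[(A3)] If $g\ge3$ and the singular locus of the theta divisor has dimension exactly $g-3$, then the ppav is the Jacobian of a hyperelliptic curve. This is classical for $g=3$. It is due to Beauville \cite{Beauville} for $g=4,5$, and to Huang and Jiang \cite{HJ} and Meng and Popa \cite[Theorem E]{MP} in general.
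\item[(A4)] For hyperelliptic curves of genus at least $2$, every isomorphism of polarized Jacobians is induced by a unique isomorphism of curves \cite{Serre}. Applied to a curve and its complex conjugate, this gives the same statement for antiholomorphic maps. The points of order dividing two correspond to the even sets of Weierstrass points modulo complements, and permutations of the Weierstrass points act faithfully on them.
\end{itemize}

\end{document}
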